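\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathfrak{C}}}
\def\tc{{\mathcal{T}\mathcal{C}}}

\begin{document}

\title{Ugly subgroups of the Baer--Specker group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Shelah and Str\"ungmann that,
under $CH$, one can prescribe the torsion groups $T$ with $\Ext(G,T)=0$
for an $\aleph_1$-free abelian group $G$ of cardinality $\aleph_1$. Our
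group is the preimage in $\Z^\omega$ of a completely decomposable
subgroup of $\Z^\omega/\Z^{(\omega)}$, and a comparison of cardinalities
replaces ladder systems and the weak diamond. We also correct the
statement for ideals of prime powers and show that the correction is
sharp.
\end{abstract}

\maketitle

\section{Introduction}

In 1936 Baer \cite{B} asked for which torsion-free groups $G$ and torsion
groups $T$ every extension of $T$ by $G$ splits. For fixed $G$ this is the
problem of finding the class $\tc(G)$ of torsion groups $T$ with
$\Ext(G,T)=0$. Griffith \cite{G} showed that $\tc(G)$ can contain all
torsion groups only if $G$ is free. Str\"ungmann and Wallutis \cite{SW}
determined the classes that come from completely decomposable groups, and
Str\"ungmann \cite{St} conjectured that there are no others if $V=L$.
Shelah and Str\"ungmann refuted this by a realization theorem
\cite[Theorem 2.6]{SS}. Assume $CH$ and let $I$ be an ideal on the set of
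primes which contains the finite sets. Then there is an $\aleph_1$-free
group $G$ of size $\aleph_1$ such that the sets $P$ with
$\bigoplus_{p\in P}\Z(p)\in\tc(G)$ are exactly the members of $I$. Their
group is given by generators and relations along a tree-like ladder
system. Its class $\tc(G)$ is computed from a compactness theorem for
countable groups, relative $\Gamma$-invariants and the weak diamond. We
know of no other proof in the literature.

In section 2 we prove the theorem without these tools. We embed a direct
sum of $\aleph_1$ rational groups into $\Z^\omega/\Z^{(\omega)}$ and let
$G$ be its preimage in $\Z^\omega$. Countably many summands do no harm,
because their preimage is free. Uncountably many summands $R$ with
$\Ext(R,T)\neq0$ force $\Ext(G,T)\neq0$ for countable $T$, because
$2^{\aleph_0}<2^{\aleph_1}$. This determines the whole class $\tc(G)$. In
section 3 we deduce the realization of classes of torsion groups in
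\cite[Theorem 3.1]{SS} and the two corollaries drawn from it there.

The statements of \cite{SS}, which we quote from the arXiv version, need
some correction. The realization theorem is asserted there for all ideals
on the set of prime \emph{powers}, and in that generality it is false
(Remark \ref{false}). We prove it for all ideals of primes, and for those
ideals of prime powers which we call admissible. No more can be proved
from $CH$, since under $V=L$ no other ideal is realized by any
torsion-free group (Corollary \ref{L}). In \cite[Theorem 3.1]{SS} closure
under finite direct sums has to be added to the conditions, and their
necessity requires more than $CH$ (Remark \ref{necessity}).

Our ingredients have a long history. The counting argument goes back to
Chase \cite{C} and Hunter \cite{H}. The closest constructions we know are
those of G\"obel and Prelle \cite{GP}, who use products of copies of $\Z$,
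and of Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{BS}, who use tree
modules (see also \cite{T}). Both produce locally free modules with
non-vanishing $\Ext$. What we add is that, when the summands of the
quotient are allowed to vary, one gets an exact criterion for vanishing,
and that this criterion suffices for the theorem. The diagonal choice of
the summands is a shortened form of the one in \cite{SS}.

Throughout, group means abelian group, and \cite{Fu} is our general
reference. An ideal on a set is always assumed to contain the finite
subsets, and it may be the whole power set.

\section{The construction}

We keep the notation of \cite{SS}. Thus $\Pi$ is the set of primes,
$\bar\Pi=\{p^n:p\in\Pi,\ n\geq1\}$, and $T_P=\bigoplus_{q\in P}\Z(q)$ for
$P\subseteq\bar\Pi$. A group is \emph{$\aleph_1$-free} if each countable
subgroup is free. Put $B_p=\bigoplus_{n\geq1}\Z(p^n)$, and for
$X\subseteq\Pi$ let $R_X\subseteq\Q$ be generated by $1$ and the fractions
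$1/p$ with $p\in X$. With a torsion group $T$ we associate two sets of
primes,
\[
s(T)=\{p: pT\neq T\},\qquad
u(T)=\{p: p^{n+1}T\neq p^nT\text{ for all }n<\omega\}.
\]
So $s(T_P)$ consists of the primes with at least one power in $P$, and
$u(T_P)$ of those with infinitely many. Since $\Ext(G,-)$ is right exact,
$\tc(G)$ is closed under epimorphic images.

We begin with the classical case of rank one (compare \cite{B,SW}), and
include the proof.

\begin{lemma}\label{rankone}
Let $T$ be a torsion group, $X\subseteq\Pi$ and $p\in\Pi$.
\begin{enumerate}
\item $T$ maps onto $T_{s(T)}$, and onto $B_p$ if $p\in u(T)$.
\item $\Ext(R_X,T)=0$ if and only if $X\cap s(T)$ is finite.
\item $\Ext(\Z[1/p],T)=0$ if and only if $p\notin u(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $T$ is the direct sum of its primary components, the diagonal map
$T\to\prod_{q\in X}T/qT$ has image $\bigoplus_{q\in X}T/qT$.

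(i) The first claim follows by taking $X=s(T)$. If $p\in u(T)$, then the
$p$-component of $T$ is not the direct sum of a bounded and a divisible
group. Hence its basic subgroup is an unbounded direct sum of cyclic
groups, which maps onto $B_p$. By Szele's theorem \cite[Theorem 36.1]{Fu}
every $p$-group maps onto its basic subgroup. (For $T=T_P$ this theorem is
not needed.)

(ii) Since $R_X/\Z\cong\bigoplus_{q\in X}\Z(q)$, the long exact sequence
identifies $\Ext(R_X,T)$ with the cokernel of the diagonal map. This is
zero exactly when $T/qT=0$ for all but finitely many $q\in X$.

(iii) The group $\Z[1/p]$ has a free resolution with generators $e_n$ and
relations $e_n-pe_{n+1}$. So $\Ext(\Z[1/p],T)=0$ if and only if every
system
\[
x_n-px_{n+1}=t_n\qquad(n<\omega,\ t_n\in T)
\]
is solvable in $T$. If $p^kT=p^{k+1}T$, choose $z_n\in p^kT$ recursively
with $z_0=0$ and $pz_{n+1}=z_n-p^kt_{n+k}$. Then
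$x_n=z_n+\sum_{i<k}p^it_{n+i}$ is a solution. If $p\in u(T)$, we may
assume $T=B_p$ by (i). Let $t_n$ generate the summand $\Z(p^{n+1})$. A
solution would satisfy $x_0=\sum_{i\leq n}p^it_i+p^{n+1}x_{n+1}$, so $x_0$
would have the non-zero component $p^nt_n$ for every $n$. This is
impossible in a direct sum.
\end{proof}

Recall that the Baer--Specker group $\Z^\omega$ is $\aleph_1$-free
\cite[Theorem 19.2]{Fu}. Indeed, in a subgroup of finite rank the kernels
of the projections to $\Z^n$ form a descending chain of pure subgroups
with intersection $0$, so one of them is $0$ and the subgroup is free. By
Pontryagin's criterion, a countable torsion-free group whose subgroups of
finite rank are free is itself free.

\begin{proposition}[$CH$]\label{existence}
Let $R_\alpha$ $(\alpha<\omega_1)$ be non-zero subgroups of $\Q$. There is
a group $G\subseteq\Z^\omega$ of cardinality $\aleph_1$ such that the
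following holds for every group $T$, where
$S=\{\alpha<\omega_1:\Ext(R_\alpha,T)\neq0\}$.
\begin{enumerate}
\item If $S$ is countable, then $\Ext(G,T)=0$.
\item If $S$ is uncountable and $T$ is countable, then $\Ext(G,T)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=\Z^{(\omega)}$ be the group of sequences of finite support. Let $D$
be the group of all $(a_n)\in\Z^\omega$ such that each positive integer
divides all but finitely many $a_n$. Then $D/F$ is torsion-free and
divisible. It is uncountable, since $D$ contains every sequence with
$a_n\in\{0,n!\}$. So $D/F$ is a $\Q$-vector space of uncountable
dimension, and we can choose $G$ with
\[
F\subseteq G\subseteq D,\qquad G/F\cong\bigoplus_{\alpha<\omega_1}R_\alpha .
\]

(i) The preimage $H\subseteq G$ of $\bigoplus_{\alpha\in S}R_\alpha$ is a
countable subgroup of $\Z^\omega$, hence free. Thus both ends of the exact
sequence
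\[
\prod_{\alpha\notin S}\Ext(R_\alpha,T)\cong\Ext(G/H,T)
\longrightarrow\Ext(G,T)\longrightarrow\Ext(H,T)
\]
are zero.

(ii) In the exact sequence
\[
\Hom(F,T)\longrightarrow\prod_{\alpha<\omega_1}\Ext(R_\alpha,T)
\longrightarrow\Ext(G,T)
\]
the first group has at most $2^{\aleph_0}=\aleph_1$ elements and the
second at least $2^{\aleph_1}$. So the third is not zero.
\end{proof}

It remains to choose the groups $R_\alpha$.

\begin{theorem}[$CH$]\label{main}
Let $J$ be an ideal on $\Pi$ and let $U\subseteq\Pi$. There is an
$\aleph_1$-free group $G\subseteq\Z^\omega$ of cardinality $\aleph_1$ such
that for every torsion group $T$
\[
T\in\tc(G)\iff s(T)\in J\text{ and }u(T)\subseteq U.
\]
In particular, for $P\subseteq\Pi$ we have $T_P\in\tc(G)$ if and only if
$P\in J$.
\end{theorem}

\begin{proof}
By $CH$ there is a list $\langle Q_\alpha:\alpha<\omega_1\rangle$ of the
subsets of $\Pi$ in which each occurs uncountably often. If
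$Q_\alpha\in J$, put $X_\alpha=\emptyset$. Otherwise let $A_0,A_1,\dots$
enumerate, possibly with repetitions, the empty set and those $Q_\beta$
with $\beta<\alpha$ which lie in $J$. Each set
$Q_\alpha\setminus(A_0\cup\dots\cup A_n)$ is infinite. Pick a prime $p_n$
from it, different from the earlier ones, and put
$X_\alpha=\{p_n:n<\omega\}$. In both cases
\begin{equation}\label{diagonal}
X_\alpha\cap Q_\beta\text{ is finite whenever }\beta<\alpha
\text{ and }Q_\beta\in J.
\end{equation}
Let $G$ be given by Proposition \ref{existence} for the family consisting
of the groups $R_{X_\alpha}$ $(\alpha<\omega_1)$ and of $\aleph_1$ copies
of $\Z[1/p]$ for each prime $p\notin U$.

Suppose that $s(T)=Q_\beta\in J$ and $u(T)\subseteq U$. By
\eqref{diagonal} and Lemma \ref{rankone}, the members $R$ of the family
with $\Ext(R,T)\neq0$ are among the $R_{X_\alpha}$ with
$\alpha\leq\beta$. Hence $T\in\tc(G)$ by Proposition \ref{existence}(i).

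If $Q=s(T)\notin J$, then $\Ext(R_{X_\alpha},T_Q)\neq0$ for the
uncountably many $\alpha$ with $Q_\alpha=Q$. If there is
$p\in u(T)\setminus U$, then $\Ext(\Z[1/p],B_p)\neq0$, and $\Z[1/p]$
occurs uncountably often. By Proposition \ref{existence}(ii) the group
$T_Q$, respectively $B_p$, is not in $\tc(G)$. It is an epimorphic image
of $T$ by Lemma \ref{rankone}(i), so $T\notin\tc(G)$.
\end{proof}

We turn to prime powers. Say that $G$ \emph{realizes} an ideal $I$ on
$\bar\Pi$ if $I=\{P\subseteq\bar\Pi:T_P\in\tc(G)\}$.

\begin{remark}\label{false}
Contrary to \cite[Theorem 2.6]{SS}, some ideals on $\bar\Pi$ are realized
by no group. Let $P=\{2^{2n}:n\geq1\}$ and $Q=\{2^{2n-1}:n\geq1\}$, and
let $I$ be generated by $P$ and the finite sets. Then $Q\notin I$. But
$T_Q\cong2T_P$ is an epimorphic image of $T_P$, so $T_P\in\tc(G)$ implies
$T_Q\in\tc(G)$.
\end{remark}

The missing hypothesis is the following. We shall see in Corollary
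\ref{L} that it cannot be weakened.

\begin{definition}
An ideal $I$ on $\bar\Pi$ is \emph{admissible} if for all
$P\subseteq\bar\Pi$
\[
P\in I\iff s(T_P)\in I\text{ and }\{p^n:n\geq1\}\in I
\text{ for every }p\in u(T_P).
\]
\end{definition}

\begin{corollary}[$CH$]\label{powers}
Every admissible ideal $I$ on $\bar\Pi$ is realized by an $\aleph_1$-free
group $G\subseteq\Z^\omega$ of cardinality $\aleph_1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $J=\{P\in I:P\subseteq\Pi\}$ and
$U=\{p\in\Pi:\{p^n:n\geq1\}\in I\}$.
\end{proof}

\section{The characterization}

Consider the following conditions on a class $\C$ of torsion groups.
\begin{enumerate}
\item Epimorphic images and finite direct sums of groups in $\C$ lie in
$\C$.
\item Every torsion cotorsion group, that is, every direct sum of a
bounded group and a divisible torsion group, lies in $\C$.
\item If $B_p\in\C$, then every $p$-group lies in $\C$.
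\item If $P\subseteq\Pi$ is infinite and $T_P\in\C$, then
$\bigoplus_{p\in P}H_p\in\C$ for every choice of $p$-groups $H_p\in\C$.
\end{enumerate}
These are the conditions of \cite[Theorem 3.1]{SS}, with finite direct
sums added in (i). Every class $\tc(G)$ is closed under such sums, and
this does not follow from the rest. For if $X\subseteq\Pi$ is infinite and
co-infinite, then by Lemma \ref{rankone}(ii) the class
$\tc(R_X)\cup\tc(R_{\Pi\setminus X})$ meets all the other requirements
and contains $T_X$ and $T_{\Pi\setminus X}$, but not $T_\Pi$.

\begin{theorem}[$CH$]\label{classes}
If $\C$ satisfies {\rm(i)--(iv)}, then $\C=\tc(G)$ for an $\aleph_1$-free
group $G\subseteq\Z^\omega$ of cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
Put $J=\{P\subseteq\Pi:T_P\in\C\}$ and $U=\{p\in\Pi:B_p\in\C\}$. By (i)
and (ii), $J$ is an ideal. In view of Theorem \ref{main} it is enough to
show that for torsion groups $T$
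\begin{equation}\label{form}
T\in\C\iff s(T)\in J\text{ and }u(T)\subseteq U.
\end{equation}
The forward implication follows from (i) and Lemma \ref{rankone}(i).
Assume the right side. Each primary component $H_p$ of $T$ lies in $\C$,
by (iii) if $p\in u(T)$ and by (ii) otherwise. So
$\bigoplus_{p\in s(T)}H_p\in\C$, by (iv) if $s(T)$ is infinite and by (i)
if it is finite. The sum of the remaining components is divisible. Hence
$T\in\C$ by (i) and (ii).
\end{proof}

For the converse we rely on the same earlier result as \cite{SS}, in the
form recorded there: if $V=L$, then $\tc(G)$ satisfies (i)--(iv) for every
torsion-free group $G$ (\cite[Theorem 2.7]{St} and
\cite[Corollary 3.9]{SW}). It is used only in the next corollary.

\begin{corollary}[$V=L$]\label{L}
The classes $\tc(G)$ with $G$ torsion-free are exactly those satisfying
{\rm(i)--(iv)}, and each of them comes from a subgroup of $\Z^\omega$ of
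cardinality $\aleph_1$. An ideal on $\bar\Pi$ is realized by a
torsion-free group if and only if it is admissible.
\end{corollary}

\begin{proof}
Since $V=L$ implies $CH$, the first assertion follows from Theorem
\ref{classes} and the result just quoted. Moreover \eqref{form} holds for
$\C=\tc(G)$, and for $T=T_P$ it says that the ideal realized by $G$ is
admissible. The converse is Corollary \ref{powers}.
\end{proof}

\begin{remark}\label{necessity}
In \cite[Theorem 3.1]{SS} conditions (iii) and (iv) are claimed to hold
for $\tc(G)$ under $CH$ alone when $|G|\leq\aleph_1$. This is not
provable. By work of Shelah it is consistent with $GCH$ that there is a
non-free $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with
$\Ext(A,\Z^{(\omega)})=0$. (A ladder system with $\omega$-uniformization
on a stationary subset of $\omega_1$ is consistent with $GCH$; see
\cite{Sh1} and \cite[Theorem 5.1(vii)]{SS2}. Such a system yields $A$ by
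\cite{Sh2}; see the introduction of \cite{EMS}.) Every countable torsion
group is an image of $\Z^{(\omega)}$ and so lies in $\tc(A)$. If (iii) and
(iv) held, $\tc(A)$ would contain all torsion groups, and $A$ would be
free by Griffith's theorem \cite{G}.
\end{remark}

Finally we recover the ugly groups of \cite{SS}. If $C$ is completely
decomposable, $P\subseteq\Pi$ and $T_P\notin\tc(C)$, then by
\cite[Theorem 3.6]{SW} there is an infinite $Q\subseteq P$ such that
$T_X\notin\tc(C)$ for all infinite $X\subseteq Q$.

\begin{corollary}[$CH$]
Let $P\subseteq\Pi$ be infinite. There is a group $G\subseteq\Z^\omega$ of
cardinality $\aleph_1$ such that $T_P\notin\tc(G)$, while every infinite
$Q\subseteq P$ has an infinite subset $X$ with $T_X\in\tc(G)$. In
particular no completely decomposable group $C$ satisfies
$\tc(C)=\tc(G)$.
\end{corollary}

\begin{proof}
Take a non-principal ultrafilter on $\Pi$ containing $P$, let $J$ consist
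of the sets outside it, and apply Theorem \ref{main} with $U=\Pi$. When an
infinite set is split into two infinite parts, at least one of them lies
in $J$.
\end{proof}

\end{document}
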